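\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TA}{Theorem A}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\title[Higher dimensional Hilbert irreducibility]{A short proof of higher dimensional\\ Hilbert irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bresciani's theorem that, under the weak Bombieri--Lang conjecture, Hilbert irreducibility extends to families of geometrically mordellic varieties. The proof needs no uniform bound on the number of rational points in the fibers, and it uses the conjecture only up to the dimension of the family.
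\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ finitely generated over $\Q$. We start from the following geometric version of Hilbert's irreducibility theorem \cite[Chapter 9]{Ser97}.

\begin{theorem*}[Hilbert]
A morphism of finite type $X\to\PP^1_k$ which has finite generic fiber and is surjective on $k$-points has a generic section.
\end{theorem*}

Say that the \emph{weak Bombieri--Lang conjecture holds over $k$ up to dimension $r$} if no $k$-variety of general type of dimension between $1$ and $r$ has a dense set of rational points. A scheme of finite type over a field is \emph{geometrically mordellic} (\emph{GeM}) if, over the algebraic closure, all of its subvarieties are of general type. Finite schemes and curves of genus at least $2$ are examples. G.~Bresciani \cite{Bre21} showed that the conjecture allows one to replace ``finite'' by ``GeM'' in Hilbert's theorem. We prove his result in the following form.

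\begin{TA}
Let $f:X\to\PP^1_k$ be a morphism of finite type with no generic section, whose generic fiber is GeM of dimension at most $d$. If the weak Bombieri--Lang conjecture holds over $k$ up to dimension $d+1$, then $X(k)\to\PP^1(k)$ is not surjective. Moreover, the complement of its image is not thin.
\end{TA}

In \cite[Theorem A]{Bre21} there are two alternative hypotheses: the conjecture in all dimensions, or the conjecture up to dimension $\dim X$ together with a bound on $|X_v(k)|$ independent of $v\in\PP^1(k)$. Both cases follow by taking $d=\dim X-1$, and the bound turns out to be unnecessary. For the applications to non-rational base curves and to polynomial bijections $\Q\times\Q\to\Q$, see \cite[Theorems B and C]{Bre21}.

P.~Corvaja and U.~Zannier \cite{CZ26} have proved an unconditional non-surjectivity theorem for rational functions on abelian varieties over number fields. A proof of the Bombieri--Lang conjecture over number fields has very recently been announced, see \cite[\S1.4]{Tur26}. We do not rely on it, and keep the conjecture as a hypothesis.

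The idea of pulling the family back along covers of $\PP^1$ until it becomes of general type is due to T.~Tao \cite{Tao19}. Bresciani carries it out in three steps. First, he shows that suitable pullbacks are of general type unless the family is birationally trivial. This uses the positivity theorem of Koll\'ar and Viehweg \cite{Kol87} for non-isotrivial families, and a study of monodromy and of dualizing sheaves on singular models for isotrivial ones. Second, an induction on the fiber dimension, keeping track of thin sets and their branch points, gives a section over $k(t^{1/p})$ for every large prime $p$. Third, a uniform bound on $|X_v(k)|$ forces two of these sections to coincide. The bound is either assumed or drawn from the uniformity and fibered power theorems of \cite{CHM97,AV96,Abr97}.

We keep Bresciani's induction and his use of prime power maps, and simplify the rest in two ways. The alternative between positivity and birational triviality is obtained in a few lines, with no discussion of isotriviality, by asking whether $t$ is algebraic over a certain field (Lemma~\ref{dichotomy}). We then allow arbitrary fibers over the branch points $0,\infty$ (Proposition~\ref{powers}). As a result, the statement which drives the induction also confines the sections over all the fields $k(t^{1/p})$ to finitely many curves, and this replaces uniformity. Since fibers may be disconnected throughout, no thin sets have to be tracked.

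Apart from Hilbert's theorem, resolution of singularities and textbook facts on divisors, the only input is the semipositivity of direct images of relative pluricanonical bundles (Theorem~\ref{semipos}). No result of \cite{Bre21} is used.

\subsection*{Conventions}

Varieties are geometrically integral, and are of general type if a smooth projective model has big canonical bundle. Closed subsets carry the reduced structure. An integral $k$-scheme of finite type with dense rational points is a variety.

We write $t$ for the coordinate of $\PP^1$ and $\eta$ for its generic point, so that a generic section of $f:X\to\PP^1$ is a $k(t)$-point of $X_\eta$. A subset of $\PP^1(k)$ is \emph{thin} if it lies in $f(X(k))$ for some $f$ of finite type with finite generic fiber and no generic section. A dominant morphism from a variety to $\PP^1$ is \emph{of relative general type} if all irreducible components of its geometric generic fiber are of general type.

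A $\Q$-divisor on a smooth projective variety is big if and only if it is $\Q$-linearly equivalent to an ample one plus an effective one. Bigness is preserved by small perturbations, by adding effective divisors, and by pullback and pushforward along generically finite surjective morphisms. These are standard consequences of Kodaira's lemma, for which see \cite[\S2.2]{Laz04}.

\section{Pulling back along power maps}

Given $f:X\to\PP^1$ and $n\ge1$, let $X_n\to\PP^1$ be the pullback of $f$ along $z\mapsto z^n$, and let
\[R_n(X)=\{x\in X(k)\ :\ f(x)=z^n\text{ for some }z\in\PP^1(k)\}\]
be the image of $X_n(k)$ in $X(k)$. In this section we find exponents $n$ for which $R_n(X)$ is not dense.

\subsection{Bigness of the relative canonical bundle}

For a smooth projective variety $T$ and a surjective morphism $g:T\to\PP^1$, put $\omega_g=\omega_T\otimes g^*\OO(2)$.

\begin{theorem}[{Kawamata \cite{Kaw82}, Viehweg \cite[Theorem III]{Vie83}}]\label{semipos}
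For every such $g$ and every $m\ge1$, the sheaf $g_*\omega_g^m$ is globally generated.\qed
\end{theorem}

The fibers of $g$ need not be connected. In exactly this form, the statement is the case of $(\PP^1,\OO(1))$ in \cite[Theorem 1.4]{PS14}. The references work over $\mathbb{C}$, which suffices because $k$ embeds in $\mathbb{C}$.

The next lemma is close in content to \cite[Corollary 2.10]{Bre21}.

\begin{lemma}\label{dichotomy}
Let $g:T\to\PP^1$ be of relative general type, with $T$ smooth and projective. Then either $\omega_g$ is big, or $T$ is birational to $W\times\PP^1$ for a $k$-variety $W$ of general type.
\end{lemma}

\begin{proof}
Choose $m$ such that the $m$-canonical map of each geometric component of $T_\eta$ is birational onto its image. The same then holds for $T_\eta$, since distinct components map to disjoint linear subspaces. Let $L\subseteq k(T)$ be the field generated over $k$ by the ratios of nonzero elements of $H^0(T,\omega_g^m)$. By Theorem~\ref{semipos}, these elements span $H^0(T_\eta,\omega_{T_\eta}^m)$ over $k(t)$. Hence
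\[k(T)=L(t).\]
If $t$ is algebraic over $L$, then $L$ has transcendence degree $\dim T$, so $\omega_g$ is big. Otherwise $T$ is birational over $\PP^1$ to $W\times\PP^1$, where $k(W)=L$. In this case $W_{k(t)}$ is birational to $T_\eta$, so $W$ is of general type.
\end{proof}

\subsection{Rational points over \texorpdfstring{$n$}{n}-th powers}

\begin{proposition}\label{powers}
Let $f:Y\to\PP^1$ be of relative general type with $\dim Y\ge2$, and assume the weak Bombieri--Lang conjecture over $k$ up to dimension $\dim Y$. There is an integer $e\ge1$ such that $R_n(Y)$ is not dense in $Y$ for all sufficiently large multiples $n$ of $e$. If $f$ has a smooth projective birational model with smooth fibers over $0$ and $\infty$, one can take $e=1$.
\end{proposition}

\begin{proof}
The statement is birational over $\PP^1$. We may therefore assume that $Y$ is smooth and projective and that
\[F=f^*([0]+[\infty])=\sum a_iD_i,\]
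where $D=\sum D_i$ is a reduced divisor with simple normal crossings. Let $e$ be the least common multiple of the $a_i$. It equals $1$ if the two fibers are smooth.

Suppose that $e$ divides $n$ and that $R_n(Y)$ is dense. We will show that
\begin{equation}\label{onY}
K_Y+D\ \text{ is big,}\qquad K_Y+D-\tfrac1nF\ \text{ is not big.}
\end{equation}
Since bigness is preserved by small perturbations, \eqref{onY} holds for only finitely many $n$, and the proposition follows.

The cover $Y_n\to Y$ is finite \'etale over $Y\setminus D$, and some component of this \'etale cover has dense rational points. Let $T$ be a smooth projective model of that component on which the projections $\pi:T\to Y$ and $g:T\to\PP^1$ are morphisms. Viewing $f,g$ as rational functions, we have $k(T)=k(Y)(g)$ and $g^n=f$. Put
\[G=g^*([0]+[\infty])=\tfrac1n\pi^*F,\]
so that $\omega_g\simeq\OO_T(K_T+G)$. Every component of the geometric generic fiber of $g$ is birational to one of $f$, so $g$ is of relative general type. As $T(k)$ is dense, Bombieri--Lang implies that $T$ is neither of general type nor birational to $W\times\PP^1$ with $W$ of general type (here $\dim W\ge1$). By Lemma~\ref{dichotomy},
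\begin{equation}\label{onT}
K_T+G\ \text{ is big,}\qquad K_T\ \text{ is not big.}
\end{equation}

To pass from $T$ to $Y$, let $E=\operatorname{Ram}(\pi)+G-\pi^*D$, where $\operatorname{Ram}(\pi)$ is the ramification divisor. Then
\begin{equation}\label{hurwitz}
K_T+G\sim\pi^*(K_Y+D)+E.
\end{equation}
We claim that $E\ge0$ and $\pi_*E=0$. This is the logarithmic ramification formula combined with Abhyankar's lemma; we check it along each prime divisor $P\subset T$.
\begin{itemize}
\item Suppose $\pi(P)\not\subseteq D$. Then $\ord_PE=\ord_P\operatorname{Ram}(\pi)\ge0$. This is zero if $\pi(P)$ is a divisor, since $Y_n\to Y$ is \'etale outside $D$.

\item Suppose $\pi(P)\subseteq D$. Locally, $\omega_Y(D)$ is generated by a wedge of forms $dx/x$ and $dy$. Its pullback has at most a simple pole along $P$, so $\ord_PE\ge\ord_PG-1\ge0$.

If moreover $\pi(P)=D_i$, the pole is exactly simple, so $\ord_PE=\ord_PG-1$. Write $f^{\pm1}=ux^{a_i}$, with $u$ a unit and $x$ a uniformizer along $D_i$. Then $w=g^{\pm n/a_i}/x$ satisfies $w^{a_i}=u$, so $k(Y)(w)$ is unramified over $D_i$. The field $k(T)$ is obtained from it by adjoining the root $g^{\pm1}$ of the uniformizer $wx$. Hence $g^{\pm1}$ is a uniformizer along $P$, that is, $\ord_PG=1$ and $\ord_PE=0$.
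\end{itemize}
Pushing \eqref{hurwitz} forward, and subtracting $G$ from it, we obtain respectively
\[\pi_*(K_T+G)\sim(\deg\pi)(K_Y+D),\qquad K_T\sim\pi^*\bigl(K_Y+D-\tfrac1nF\bigr)+E.\]
As $E\ge0$, these two relations turn \eqref{onT} into \eqref{onY}.
\end{proof}

\section{Hilbert irreducibility for GeM fibers}

We now prove Theorem A. Its last assertion follows from the first. Indeed, if the complement of $f(X(k))$ were thin, the disjoint union of $X$ with a scheme witnessing this would still satisfy the hypotheses, and would be surjective on $k$-points.

So assume the conjecture up to dimension $d+1$, let $X_\eta$ be GeM of dimension at most $d$, and suppose that $X(k)\to\PP^1(k)$ is surjective. We construct a generic section by induction on $d$. For $d\le0$ this is Hilbert's theorem, so let $d\ge1$. Because $X_\eta$ is GeM, Proposition~\ref{powers} applies to every subvariety of $X$ which dominates $\PP^1$ and has dimension at least $2$. We will use it twice.

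\subsection{Finding sections over power maps}

Replace $X$ with the closure of $X(k)$, so that its irreducible components are varieties. For each component $Y$ of dimension $d+1$ dominating $\PP^1$, choose a smooth projective model over $\PP^1$. By generic smoothness, we can choose the coordinate $t$ so that all these models have smooth fibers over $0$ and $\infty$.

Let $p$ be a sufficiently large prime. By Proposition~\ref{powers} with $e=1$, the set $R_p(Y)$ is not dense in $Y$ for any of these components. Hence the closure $X'$ of $R_p(X)$ has generic fiber of dimension at most $d-1$. Its pullback $X'_p\to\PP^1$ has GeM generic fiber of the same dimension, and is surjective on $k$-points because $X'_p(k)=X_p(k)$. By induction it has a generic section. Thus, for every large prime $p$, there is a rational map
\[s_p:\PP^1\dashrightarrow X\qquad\text{with}\qquad f(s_p(z))=z^p.\]

\subsection{Descending one of the sections}

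Since $X$ is noetherian, we can choose $n$ such that $Z=\overline{R_n(X)}$ is minimal among the closed sets $\overline{R_1(X)},\overline{R_2(X)},\dots$ For every $m\ge1$ we have $R_{nm}(X)\subseteq R_n(X)$, so $R_{nm}(X)$ is dense in $Z$ by minimality. Each irreducible component $Y$ of $Z$ is therefore a variety in which $R_{nm}(Y)$ is dense for all $m$. If $Y$ dominates $\PP^1$, Proposition~\ref{powers} forces $\dim Y=1$. Hence $Z_\eta$ is finite.

Take a prime $p$ for which $s_p$ exists and which exceeds the degree over $k(t)$ of every point of $Z_\eta$. For all but finitely many $v\in k$, the point $s_p(v^n)$ is defined and lies over $(v^p)^n$, so it belongs to $Z$. The elements $v^n$ are dense in $\PP^1$, so $s_p$ sends the generic point to a point $x\in Z_\eta$. Its residue field satisfies
\[k(t)\subseteq k(x)\subseteq k(t^{1/p}).\]
The degree $[k(x):k(t)]$ divides $p$ and is smaller than $p$, so it is $1$. Thus $x$ is a generic section of $f$, and Theorem A is proved.\qed

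\end{document}
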